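\documentclass[a4paper]{article}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}

\title{Warped cones and proper affine isometric actions:\\ a short proof by parallel transport}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Gamma$ be a finitely generated dense subgroup of a compact metrizable group $G$. By a theorem of Wang--Wang and Sawicki--Wu, the warped cone $\cO_\Gamma(G)$ has a fibred coarse embedding into an $L_p$-space exactly when $\Gamma$ has a proper affine isometric action on an $L_p$-space, and likewise for other stable classes of Banach spaces. We give a short proof. A fibred coarse embedding amounts to a family of isometries $T(x,y)$, indexed by pairs of nearby points, with $T(x,y)T(y,z)=T(x,z)$. In these terms each implication is given by one formula, valid for general free actions. We also show that freeness cannot be relaxed to the existence of a dense free orbit, which corrects one statement of Wang and Wang.
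\end{abstract}

\section{Introduction}

J. Roe \cite{Roe} attached to an action of a finitely generated group $\Gamma$ on a compact metric space $M$ an unbounded metric space, the warped cone $\cO_\Gamma(M)$. One obtains it from the open cone over $M$ by adding a shortcut of length one from each point to its image under each generator. Roe proved that if $\Gamma$ is dense in a compact Lie group $G$ and $\cO_\Gamma(G)$ coarsely embeds into Hilbert space, then $\Gamma$ has the Haagerup property. The converse fails: P. Nowak and D. Sawicki \cite{NowSaw} showed that a spectral gap rules out such an embedding, even when $\Gamma$ is free.

To get an equivalence one needs the \emph{fibred coarse embeddings} of X. Chen, Q. Wang and G. Yu \cite{CWY}. For box spaces these detect the Haagerup property \cite{CWW,FS} and, by work of S. Arnt \cite{Arnt}, proper actions on $L_p$-spaces. The corresponding theorem for warped cones is due to Q. Wang and Z. Wang \cite{WW} and, independently, to D. Sawicki and J. Wu \cite{SW}.

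To pass from the group to the cone, Wang and Wang compute trivializations in coordinates along a dense orbit. The argument of Sawicki and Wu is the simplest we know of. They present the warped cone as a metric quotient of $\Gamma\times\cO M$, prove that this covering is asymptotically faithful, and embed the cover equivariantly. They then invoke a descent theorem from \cite{CWY}, which constructs the associated bundle and its trivializations (a proof is written out in \cite{ZZ}). To pass from the cone to the group, both papers use ultrapowers of Bochner spaces. In \cite{WW}, following \cite{Arnt}, a local representation and a local cocycle are assembled from charts and transition maps, and an identity is checked for each.

In this paper we shall remove the charts at the outset. Section 2 shows that all that matters in a fibred coarse embedding is the \emph{parallel transport} $T(x,y)$ from the fibre at $y$ to the fibre at $x$. In Section 3, a proper action $\alpha$ gives the transport
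\[
T(x,y)(\xi,v)=\big(\alpha_g\xi,\ g(v+y)-x\big),
\]
where $g\in\Gamma$ realizes the warped distance between $x$ and $y$. No covering space, faithfulness statement or descent theorem is needed. In Section 4, a transport gives a proper action by
\[
(\alpha_\gamma\xi)(x)=T(x,\gamma^{-1}x)\,\xi(\gamma^{-1}x),
\]
after rounding to a finite net and passing to the ultrapower. No transition maps, linear parts or vector-valued cocycles appear. The rounding also takes care of measurability, which the definition of a fibred coarse embedding does not supply. Section 5 deduces the equivalence \cite[Theorem 5.1]{WW} for every stable class of Banach spaces.

One hypothesis differs from \cite{WW}. Theorem 3.2 of that paper asks only for a dense free orbit, although its proof uses freeness at every point. As printed it is false (Proposition \ref{counter}), so we prove it for free actions, as in \cite{SW}. Translation actions on compact groups are free, so the equivalence is unaffected.

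Several ideas are borrowed. The diagonal action in Section 3 is the one used in \cite{WW,SW}. Averaging over a level goes back to \cite{Roe}, and the passage to an ultrapower to \cite{Arnt}. Sawicki and Wu note that the section may be taken to be zero. The transport is an elementary relative of M. Finn-Sell's description by the boundary groupoid \cite{FS}. The second formula above is the classical induction of an action from a cocycle, and M. Mimura and H. Sako \cite{MS} use a construction of this kind for Cayley graphs and non-linear targets. Our contribution is to use the transport in both directions, so that the intermediate constructions disappear.

\section{Warped cones and parallel transport}

Throughout, $|\cdot|$ is the word length on $\Gamma$ for a finite symmetric generating set. Affine isometries are surjective. An affine isometric action $\alpha$ is \emph{proper} if $\|\alpha_\gamma0\|\to\infty$ as $|\gamma|\to\infty$.

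Let $\Gamma$ act by isometries on a compact metric space $(M,d_M)$, scaled to have diameter at most $2$. The \emph{open cone} is $\cO M=M\times[1,\infty)$, with $\Gamma$ acting on the first factor. We call the second coordinate the \emph{height}. As in \cite{WW}, the cone carries one of two metrics $d$.
\begin{description}
\item[(a)] The \emph{intrinsic} metric is $d((m,t),(m',t'))=|t-t'|+\min(t,t')\,d_M(m,m')$.
\item[(b)] The action is \emph{linearized} in a Banach space $V$ if $\Gamma$ acts on $V$ by linear isometries and $M$ is an invariant subset of the unit sphere, with the norm metric. We then identify $(m,t)$ with $tm\in V$ and put $d(x,y)=\|x-y\|$.
\end{description}
In both cases $d$ is $\Gamma$-invariant, the height is $1$-Lipschitz, and the level $M_t=M\times\{t\}$ is a copy of $(M,t\,d_M)$.

The \emph{warped cone} $\cO_\Gamma(M)$ is $\cO M$ with the largest metric $\delta\le d$ for which the generators move each point by at most $1$. Define the \emph{cost} of $\gamma\in\Gamma$ for a pair $x,y\in\cO M$ by
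\[
c_\gamma(x,y)=|\gamma|+d(x,\gamma y).
\]
Since $d$ is invariant,
\begin{equation}\label{sub}
c_{\gamma\eta}(x,z)\le c_\gamma(x,y)+c_\eta(y,z),\qquad c_{\gamma^{-1}}(y,x)=c_\gamma(x,y).
\end{equation}
This gives Sawicki's formula \cite{Saw}
\begin{equation}\label{dist}
\delta(x,y)=\min_{\gamma\in\Gamma}c_\gamma(x,y).
\end{equation}
Indeed, the minimum exists because word balls are finite, and by \eqref{sub} it is a metric. It obeys the two constraints on $\delta$, and any metric obeying them is at most $c_\gamma$ for every $\gamma$. By \eqref{dist}, the bounded subsets of $\cO_\Gamma(M)$ are those of bounded height.

\begin{lemma}\label{unique}
Suppose the action is free. For every $r>0$ there is $h(r)$ such that, if $x$ has height at least $h(r)$ and $y$ is arbitrary, at most one $\gamma$ satisfies $c_\gamma(x,y)<r$.
\end{lemma}

\begin{proof}
By freeness and compactness there is $\varepsilon>0$ with $d_M(m,gm)\ge\varepsilon$ for all $m\in M$ and $0<|g|<2r$. Put $h(r)=2r/\varepsilon$. If $\gamma$ and $\eta$ both cost less than $r$, then $g=\gamma\eta^{-1}$ satisfies $|g|+d(x,gx)<2r$ by \eqref{sub}. Hence $g=e$.
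\end{proof}

\subsection{Fibred coarse embeddings as parallel transport}

By \emph{control functions} we mean non-decreasing functions $\rho_1,\rho_2:[0,\infty)\to\mathbb R$ tending to infinity.

\begin{definition}[\cite{CWY}]\label{fce}
A \emph{fibred coarse embedding} of a metric space $(X,\delta)$ into a Banach space $E$ consists of Banach spaces $E_x$ and points $s(x)\in E_x$ for $x\in X$, and control functions $\rho_1,\rho_2$, with the following property. For every $r>0$ there are a bounded set $K\subset X$ and, for each $C\subset X\setminus K$ of diameter less than $r$, affine isometries $\tau_C(x):E_x\to E$ $(x\in C)$ such that
\begin{enumerate}
\item[(F1)] $\rho_1(\delta(x,y))\le\|\tau_C(x)s(x)-\tau_C(y)s(y)\|\le\rho_2(\delta(x,y))$ for $x,y\in C$;
\item[(F2)] for any two such sets $C,D$, the map $\tau_C(x)\tau_D(x)^{-1}$ is the same for all $x\in C\cap D$.
\end{enumerate}
\end{definition}

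\begin{lemma}\label{transport}
The space $X$ has a fibred coarse embedding into $E$ with control functions $\rho_1,\rho_2$ if and only if for every $r>0$ there are a bounded set $K\subset X$ and affine isometries $T(x,y)$ of $E$, defined for $x,y\in X\setminus K$ with $\delta(x,y)<r$, such that
\begin{enumerate}
\item[\rm(T1)] $\rho_1(\delta(x,y))\le\|T(x,y)0\|\le\rho_2(\delta(x,y))$;
\item[\rm(T2)] $T(x,y)T(y,z)=T(x,z)$ whenever all three maps are defined.
\end{enumerate}
\end{lemma}

We call such a family $T$ a \emph{transport at scale $r$}.

\begin{proof}
Suppose a fibred coarse embedding is given, and fix $r$. For $x\notin K$ identify $E_x$ with $E$ so that $s(x)=0$, using $\tau_{\{x\}}(x)$ and a translation. Put
\begin{equation}\label{chart}
T(x,y)=\tau_C(x)^{-1}\tau_C(y)\qquad(x,y\in C).
\end{equation}
After rearranging, (F2) says exactly that the right side does not depend on $C$. Taking $C=\{x,y,z\}$ gives (T2). Also $\|T(x,y)0\|=\|\tau_C(y)0-\tau_C(x)0\|$, so (F1) is the same as (T1).

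Conversely, take $E_x=E$ and $s=0$. Given $T$, pick a point $o_C$ in each nonempty $C$ and put $\tau_C(x)=T(o_C,x)$. Then \eqref{chart} holds by (T2), and the two equivalences just noted give (F1) and (F2).
\end{proof}

\section{From proper actions to fibred coarse embeddings}

We first prove \cite[Theorem 3.2]{WW} for free actions. There $V$ is a Hilbert space; as in \cite{SW}, any Banach space will do.

\begin{theorem}\label{forward}
Let a finitely generated group $\Gamma$ act freely on a compact metric space $M$, and let the action be linearized in a Banach space $V$. If $\Gamma$ has a proper affine isometric action $\alpha$ on a Banach space $E$, then $\cO_\Gamma(M)$ has a fibred coarse embedding into the $\ell_p$-sum $E\oplus_pV$ for every $1\le p<\infty$.
\end{theorem}

\begin{proof}
For $x,y\in\cO M\subset V$ choose $g=g(x,y)$ attaining the minimum in \eqref{dist}. Define an affine isometry of $E\oplus_pV$ by
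\[
T(x,y)(\xi,v)=\big(\alpha_g\xi,\ g(v+y)-x\big).
\]

\emph{Condition {\rm(T1)}.} We have
\[
T(x,y)0=(\alpha_g0,\ gy-x),\qquad \delta(x,y)=|g|+\|gy-x\|.
\]
Choose $L\ge1$ with $\|\alpha_\gamma0\|\le L$ for all generators $\gamma$. Then $\|\alpha_g0\|\le L|g|$, and one of the two summands of $\delta(x,y)$ is at least $\delta(x,y)/2$. So (T1) holds with
\[
\rho_1(u)=\min\Big\{\frac u2,\ \inf_{|\gamma|\ge u/2}\|\alpha_\gamma0\|\Big\},\qquad\rho_2(u)=Lu,
\]
and $\rho_1$ tends to infinity because $\alpha$ is proper.

\emph{Condition {\rm(T2)}.} Given $r$, let $K$ be the set of points of height less than $h(2r)$. Let $x,y,z\notin K$ have pairwise warped distances less than $r$. By \eqref{sub}, both $g(x,y)g(y,z)$ and $g(x,z)$ cost less than $2r$ for the pair $(x,z)$. By Lemma \ref{unique} they are the same element $g$, and so
\[
T(x,y)T(y,z)(\xi,v)=\big(\alpha_g\xi,\ g(v+z)-x\big)=T(x,z)(\xi,v).
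\]
Lemma \ref{transport} completes the proof.
\end{proof}

\section{From fibred coarse embeddings to proper actions}

Let $\cU$ be a non-principal ultrafilter on $\mathbb N$. The \emph{ultrapower} $B_\cU$ of a Banach space $B$ is the space of bounded sequences $(\xi_n)$ in $B$ with the seminorm $\lim_\cU\|\xi_n\|$, modulo the sequences of seminorm zero. The next result is \cite[Theorem 4.1]{WW}. It holds for either metric on the cone.

\begin{theorem}\label{backward}
Let a finitely generated group $\Gamma$ act freely by isometries on a compact metric space $M$, preserving a nonzero finite Borel measure $\mu$. If $\cO_\Gamma(M)$ has a fibred coarse embedding into a Banach space $E$, then $\Gamma$ has a proper affine isometric action on $\big(L_p(M,\mu;E)\big)_\cU$, for every $1\le p<\infty$ and every non-principal ultrafilter $\cU$ on $\mathbb N$.
\end{theorem}

\begin{proof}
Normalize $\mu(M)=1$ and write $B=L_p(M,\mu;E)$. Fix $n\in\mathbb N$. Lemma \ref{transport} gives a transport $T$ at scale $n+3$ outside a bounded set $K$. Identify $M$ with a level $M_t$ that misses $K$ and has $t\ge h(n+1)$. By compactness there is a Borel map $q:M_t\to M_t$ with finite image and $d(x,q(x))\le1$ for all $x$.

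Let $|\gamma|\le n$. Since $c_\gamma(x,\gamma^{-1}x)=|\gamma|$, Lemma \ref{unique} and \eqref{dist} give $\delta(x,\gamma^{-1}x)=|\gamma|$. Hence
\begin{equation}\label{round}
|\gamma|-2\le\delta\big(q(x),q(\gamma^{-1}x)\big)\le|\gamma|+2,
\end{equation}
and for $\xi\in B$ we may define
\[
(\alpha^n_\gamma\xi)(x)=T\big(q(x),q(\gamma^{-1}x)\big)\,\xi(\gamma^{-1}x).
\]
The isometry on the right is constant on each piece of a finite Borel partition of $M$, and $\gamma$ preserves $\mu$. So $\alpha^n_\gamma$ is an affine isometry of $B$. Condition (T2) at the points $q(x)$, $q(\gamma^{-1}x)$, $q(\eta^{-1}\gamma^{-1}x)$ gives
\begin{equation}\label{hom}
\alpha^n_\gamma\alpha^n_\eta=\alpha^n_{\gamma\eta}\qquad\text{if }|\gamma|,|\eta|,|\gamma\eta|\le n.
\end{equation}
Integrating (T1) and using \eqref{round} gives
\begin{equation}\label{bounds}
\rho_1(|\gamma|-2)\le\|\alpha^n_\gamma0\|\le\rho_2(|\gamma|+2)\qquad\text{if }|\gamma|\le n,
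\end{equation}
where the left side is read as $0$ when $|\gamma|<2$.

Put $\alpha^n_\gamma=\mathrm{id}$ for $|\gamma|>n$, and define $\alpha_\gamma[(\xi_n)]=[(\alpha^n_\gamma\xi_n)]$. The upper bound in \eqref{bounds} keeps bounded sequences bounded, so $\alpha_\gamma$ is an affine isometry of $B_\cU$. For fixed $\gamma$ and $\eta$, \eqref{hom} and \eqref{bounds} hold for all large $n$. Therefore $\alpha$ is an action, and it is proper.
\end{proof}

The same construction covers the essentially free actions by homeomorphisms treated in \cite{SW}. This is not needed below.

\begin{remark}
Let $\Gamma$ act by $\mu$-preserving homeomorphisms, and suppose only that the set $P$ of points with trivial stabilizer has positive measure. Use the intrinsic cone, and choose the levels so that $t\to\infty$ with $n$. The upper bound in \eqref{round} still holds, so the action $\alpha$ is defined as before.

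For $m\in P$ and $x=(m,t)$ we have $\delta(x,\gamma^{-1}x)=|\gamma|$ for all large $t$ (compare \cite{Saw}). Otherwise, for arbitrarily large $t$, these two points are joined by a chain of length less than $|\gamma|$, made of $d$-steps and of $k<|\gamma|$ jumps by generators $g_1,\dots,g_k$. The $d$-steps move the $M$-coordinate by at most $|\gamma|/(t-|\gamma|)$ in total. Along a subsequence the word is constant, and continuity gives $g_k\cdots g_1m=\gamma^{-1}m$, contradicting $m\in P$. Fatou's lemma now yields $\|\alpha_\gamma0\|\ge\mu(P)^{1/p}\rho_1(|\gamma|-2)$, so $\alpha$ is proper.
\end{remark}

\section{Dense subgroups of compact groups}

Let $G$ be a compact metrizable group, and let a finitely generated dense subgroup $\Gamma$ act on it by left translations. By the Peter--Weyl theorem, $G$ embeds equivariantly into the unit sphere of a unitary representation $H$. As in \cite{WW}, we form $\cO_\Gamma(G)$ in any such linearization.

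One may equally use the intrinsic cone of any invariant metric that is bi-Lipschitz equivalent to the one induced by $H$. Indeed, for unit vectors $m,m'$ and $t\le t'$,
\[
\|tm-t'm'\|\le(t'-t)+t\|m-m'\|\le3\|tm-t'm'\|,
\]
so by \eqref{dist} the two warped metrics are bi-Lipschitz equivalent. This covers left-invariant Riemannian metrics on compact Lie groups, since a faithful finite-dimensional unitary representation is a smooth embedding.

Call a class $\mathfrak B$ of nonzero Banach spaces \emph{stable} if, for some $1\le p<\infty$, it is closed under the sums $E\oplus_pF$, under the Bochner spaces $L_p(\Omega;E)$ over probability spaces, and under ultrapowers. It is classical that the $L_p$-spaces form a stable class. So do, with $p=2$, the Hilbert spaces, the uniformly convex spaces and the spaces of non-trivial type; see \cite{Day}, \cite[Chapter 11]{DJT} and \cite{Hein}.

\begin{theorem}\label{main}
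Let $G$ and $\Gamma$ be as above and let $\mathfrak B$ be a stable class. Then $\cO_\Gamma(G)$ has a fibred coarse embedding into a member of $\mathfrak B$ if and only if $\Gamma$ has a proper affine isometric action on a member of $\mathfrak B$. In particular this holds for
\begin{enumerate}
\item[\rm(1)] $L_p$-spaces, for each $1\le p<\infty$;
\item[\rm(2)] uniformly convex Banach spaces;
\item[\rm(3)] Banach spaces of non-trivial type;
\item[\rm(4)] Hilbert spaces, where the condition on $\Gamma$ is the Haagerup property.
\end{enumerate}
\end{theorem}

\begin{proof}
The action is free and isometric and preserves Haar measure, so Theorem \ref{backward} gives the ``only if'' part.

Suppose $\Gamma$ acts properly on $E\in\mathfrak B$. We use the standard Gaussian construction \cite[Appendix A.7]{BHV}: there are a measure-preserving action of $\Gamma$ on a probability space $\Omega$ and an equivariant real-linear map $v\mapsto\hat v$ on $H$ such that $\hat v$ is a centred real Gaussian variable on $\Omega$ of variance $\|v\|^2$. Thus $\|\hat v\|_p=\kappa\|v\|$ for a constant $\kappa>0$. Choose $\xi_0\in E$ of norm $1/\kappa$. Then $v\mapsto\hat v\,\xi_0$ embeds $H$ isometrically and equivariantly in $V=L_p(\Omega;E)$, so the action on $G$ is linearized in $V$ with the same cone. Theorem \ref{forward} gives a fibred coarse embedding into $E\oplus_pV\in\mathfrak B$.
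\end{proof}

We end with the counterexample announced in the introduction; nothing above depends on it. Sawicki and Wu \cite{SW} showed that one fixed point can destroy the conclusion of Theorem \ref{forward}. A nontrivial isometric action with a fixed point has no dense orbit, however, so another example is needed. The obstruction is the spectral gap argument of \cite{NowSaw}.

\begin{proposition}\label{counter}
The group $\mathbb F_3\times\mathbb F_3$, which has the Haagerup property, acts orthogonally on $S^3\subset\mathbb R^4$ with a dense free orbit in such a way that the warped cone has no fibred coarse embedding into Hilbert space.
\end{proposition}

\begin{proof}
View $\mathbb R^4=\mathbb R\oplus\mathbb R^3$ as the quaternions. Let $\Lambda\subset S^3$ be generated by
\[
A=\big\{(1\pm2i)/\sqrt5,\ (1\pm2j)/\sqrt5,\ (1\pm2k)/\sqrt5\big\}.
\]
By a theorem of Lubotzky, Phillips and Sarnak \cite{LPS}, $\Lambda$ is free of rank $3$, and the operator $f\mapsto\sum_{a\in A}f(a\,\cdot\,a^{-1})$ has norm at most $2\sqrt5$ on the functions of mean zero in $L_2(S^2)$.

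Let $\Gamma=\Lambda\times\Lambda$, generated by $(A\times\{1\})\cup(\{1\}\times A)$, act by $(a,b)x=axb^{-1}$. The closure of $\Lambda$ contains the circles $e^{i\mathbb R}$ and $e^{j\mathbb R}$, which generate $S^3$, so every orbit in $S^3$ is dense. Since $-1\notin\Lambda$, each nontrivial element of $\Gamma$ fixes only a proper linear subspace. Hence almost every orbit is free.

Suppose there is a fibred coarse embedding into Hilbert space. Take $L\ge2$ with $\rho_1(L-2)\ge0$, let $N$ be the number of $\gamma$ with $|\gamma|\le L$, and put $R=L\sqrt{2N}$. The sphere $\Sigma=t+RS^2$, centred at the real number $t$, is invariant under conjugation. For large $t$ it misses the set $K$ belonging to the scale $2R+1$. Let $q:\Sigma\to\Sigma$ be a Borel map with finite image that moves points by at most $1$, and put $f(x)=\tau_\Sigma(q(x))s(q(x))$. With respect to normalized area on $\Sigma$, the spectral bound and (F1) give
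\[
(6-2\sqrt5)\iint\|f(x)-f(y)\|^2\le\sum_{a\in A}\int\|f(axa^{-1})-f(x)\|^2\le6\rho_2(4)^2 .
\]
By \eqref{dist}, a warped ball of radius $L$ lies in $N$ Euclidean balls of radius $L$. Each of these meets $\Sigma$ in measure at most $(L/R)^2=1/(2N)$. So at least half of all pairs in $\Sigma$ have $\delta(x,y)>L$, and the double integral is at least $\rho_1(L-2)^2/2$. This is impossible for large $L$.
\end{proof}

\end{document}
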